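\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cH{\mathcal{H}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cR{\mathcal{R}}
\newcommand\cI{\mathcal{I}_0}
\newcommand\bw{\mathbf{w}}
\newcommand\ddj{\dot\Delta_j}
\newcommand\tL{\widetilde L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Compressible Navier-Stokes-Poisson system]{The optimal high-frequency time weight for the compressible Navier-Stokes-Poisson system in the critical $L^p$ framework}
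\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small global solutions of the compressible Navier-Stokes-Poisson system in critical $L^p$ Besov spaces, with low frequencies in $\dot B^{-s_1}_{2,\infty}$. Shi and Xu proved a time-weighted inequality in which the high frequencies carry the weight $t^{s_1+d/2+1/2-\varepsilon}$, and described this exponent as optimal. We show that every power of $t$ is admissible. For analytic pressure and viscosity laws we find the true rate: the frequencies above $R$ decay like $\exp(-\theta R\sqrt{t\log t})$ for every $\theta$ below an explicit constant $\theta_*$, and for generic data this fails for every $\theta>\theta_*$. The result covers all dimensions $d\ge2$ and all admissible viscosities. The upper bound uses a normal form for the plasma oscillations. The lower bound comes from cascades of shear waves and of plasma waves.
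\end{abstract}
\maketitle

\section{Introduction}
A viscous barotropic gas of charged particles in a uniform background is governed by
\begin{equation}\label{NSP}
\left\{\begin{array}{l}
\partial_t\varrho+\dv(\varrho u)=0,\\
\partial_t(\varrho u)+\dv(\varrho u\otimes u)+\nabla P(\varrho)=\dv\big(2\mu(\varrho)D(u)+\lambda(\varrho)\dv u\,\mathrm{Id}\big)-\varrho\nabla\psi,\\
-\Delta\psi=\varrho-1 .
\end{array}\right.
\end{equation}
The density $\varrho$, the velocity $u$ and the potential $\psi$ are defined on $\R_+\times\R^d$, $d\geq2$, and $D(u)$ is the symmetric part of $\nabla u$. The laws $P,\mu,\lambda$ are smooth near $1$. As in \cite{SX}, the background density and $P'(1)$ are normalized to $1$. When no argument is shown, $\mu,\lambda,\mu'$ denote the values at $\varrho=1$. We assume
$$\mu>0,\qquad \nu\triangleq2\mu+\lambda>0 .$$
We put $a=\varrho-1$, $E=\nabla\psi$ and $U=(E,u)$, so that $a=-\dv E$.

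For smooth data, the decay of solutions was obtained by Li, Matsumura and Zhang \cite{LMZ} and by Wang \cite{W}. At critical regularity, Chikami and Danchin \cite{CD} constructed global solutions in the $L^p$ framework. We quote their theorem in the form given in \cite[Theorem 1.1]{SX}. With the notation of Section 2, set
$$X=\|U\|^\ell_{\dot B^{d/2-1}_{2,1}}+\|(\nabla a,u)\|^h_{\dot B^{d/p-1}_{p,1}},\qquad
Y=\|U\|^\ell_{\dot B^{d/2+1}_{2,1}}+\|(a,\nabla u)\|^h_{\dot B^{d/p}_{p,1}} .$$

\begin{thm}[\cite{CD,SX}]\label{T1}
Let $d\ge2$ and
\begin{equation}\label{p}
2\le p\le\min\big(4,2d/(d-2)\big),\qquad p\ne4\ \hbox{ if }d=2 .
\end{equation}
There are $c_0,C>0$ and a frequency threshold $j_0$ with the following property. If $X(0)<c_0$, then \eqref{NSP} has a global solution, continuous in time for the norm $X$, with
\begin{equation}\label{energy}
\|U\|^\ell_{\tL^\infty(\dot B^{d/2-1}_{2,1})}+\|(\nabla a,u)\|^h_{\tL^\infty(\dot B^{d/p-1}_{p,1})}+\int_0^\infty Y\,dt\le CX(0).
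\end{equation}
It is unique among such solutions for which the left-hand side is finite.
\end{thm}

We decrease $c_0$ once and for all, by a factor depending only on $d$, $p$ and the laws. In particular the theorem can be applied again from any later time, and uniqueness also holds on bounded time intervals.

Decay estimates in critical spaces were proved in \cite{CD} for $p=2$ and in \cite{BWY} for non-oscillating data; see also Danchin and Xu \cite{DX} for the system without electric field. Shi and Xu \cite{SX} treated the whole range \eqref{p}, assuming that $\|U_0\|^\ell_{\dot B^{-s_1}_{2,\infty}}$ is small for some
\begin{equation}\label{s1}
1-\frac d2<s_1\le s_0\triangleq\frac{2d}p-\frac d2 .
\end{equation}
They bounded $\langle t\rangle^{(s_1+s)/2}\|U\|^\ell_{\dot B^s_{2,1}}$ for $-s_1<s\le d/2+1$. They bounded the high frequencies with the weight $t^\alpha$, $\alpha=s_1+d/2+1/2-\varepsilon$, and argued that this exponent cannot be improved \cite[Remark 1.1]{SX}. Shi \cite{S}, following Xin and Xu \cite{XX}, later obtained algebraic decay without smallness of the $\dot B^{-s_1}_{2,\infty}$ norm.

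For fully parabolic systems, faster decay of the high frequencies follows from analyticity. Charve, Danchin and Xu \cite{CDX} obtained the rate $e^{-c\sqrt t}$ for capillary fluids. Herbst and Skibsted \cite{HS} showed that three-dimensional incompressible flows with unit viscosity and $\|u\|_{L^2}=O(t^{-\sigma/2})$ have analyticity radius at least $(1-o(1))\sqrt{(2\sigma+1)t\log t}$. They also gave an example for Burgers' equation in which this is sharp. Solutions of \eqref{NSP} do not become analytic, since the density gains no regularity. Our purpose is to determine the optimal high-frequency weight in spite of this.

Let $\cQ=\nabla\Delta^{-1}\dv$, $\cP=\mathrm{Id}-\cQ$ and $\mathcal A=\mu\Delta+(\nu-\mu)\nabla\dv$. System \eqref{NSP} reads
\begin{equation}\label{sys}
\partial_tU=LU+N(U),\qquad LU=(\cQ u,\ \mathcal Au+\Delta E-E),\qquad N(U)=(\cQ(au),\ g),
\end{equation}
where $g=-u\cdot\nabla u+g_1$ and
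$$g_1=\Big(1-\frac{P'(1+a)}{1+a}\Big)\nabla a+\frac{\dv\big(2\mu(1+a)D(u)+\lambda(1+a)\dv u\,\mathrm{Id}\big)}{1+a}-\mathcal Au .$$
Let $\mathcal X$ be the Banach space of real data $U_0=(E_0,u_0)$, with $E_0$ a gradient, normed by
$$\cI\triangleq\|U_0\|^\ell_{\dot B^{-s_1}_{2,\infty}}+\|(\nabla a_0,u_0)\|^h_{\dot B^{d/p-1}_{p,1}} .$$
Since $X(0)\lesssim\cI$, the set $\mathcal O=\{U_0\in\mathcal X: X(0)<c_0\}$ is open.

Fix any $j_1\in\Z$ and put $R=\frac34\,2^{j_1}$. The superscript $\ge j_1$ restricts a Besov norm to the blocks $j\ge j_1$, which cover exactly the frequencies $|\xi|>R$. For a weight $\varpi(t)$, define
$$\mathcal D_p[\varpi]\triangleq\|\varpi\,(\nabla a,u)\|^{\ge j_1}_{\tL^\infty(\dot B^{d/p-1}_{p,1})}+\|\min(t,1)\,\varpi\,\nabla u\|^{\ge j_1}_{\tL^\infty(\dot B^{d/p}_{p,1})} .$$
With $j_1=j_0-1$ and $\varpi=\langle t\rangle^\alpha$, this dominates both high-frequency terms of the functional in \cite{SX}. Finally, let
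\begin{equation}\label{theta}
\theta_*\triangleq\min\Big\{\sqrt{\mu\,(2s_1+d-2)},\ \sqrt{\nu\,(s_1+d/2)}\Big\}.
\end{equation}
Our main results are the next two theorems.

\begin{thm}\label{T2}
Assume \eqref{p} and \eqref{s1}, and let $U_0\in\mathcal O$.

\emph{(i)} For every $s>-s_1$ and every $\alpha\ge0$,
$$\sup_{t\ge0}\langle t\rangle^{\frac{s_1+s}2}\|U(t)\|^\ell_{\dot B^s_{2,1}}+\mathcal D_p\big[\langle t\rangle^\alpha\big]\le C\cI .$$

\emph{(ii)} If the laws $P,\mu,\lambda$ are real analytic near $1$, then for every $0<\theta<\theta_*$,
\begin{equation}\label{main}
\mathcal D_p\Big[\exp\big(\theta R\sqrt{t\log(e+t)}\,\big)\Big]\le C\cI .
\end{equation}
The constants depend on the data only through an upper bound for $\cI$.
\end{thm}

\begin{thm}\label{T3}
Assume \eqref{p} and \eqref{s1}, and let the laws be real analytic near $1$. For all $U_0$ in a dense $G_\delta$ subset of $\mathcal O$,
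$$\limsup_{t\to\infty}\frac{\log\|u(t)\|^{\ge j_1}_{\dot B^{d/p-1}_{p,1}}}{\sqrt{t\log t}}=-\theta_*R .$$
For these data, the left-hand side of \eqref{main} is infinite for every $\theta>\theta_*$.
\end{thm}

\begin{rem}
Part (i) contains \cite[Theorem 1.2]{SX} and removes the upper limits on $s$ and $\alpha$. The argument for optimality in \cite{SX} bounds the high frequencies of $u^\ell\cdot\nabla u^\ell$ by a norm of the whole product. This is wasteful, because the product is concentrated at frequencies of size $t^{-1/2}$. Part (ii) and Theorem \ref{T3} apply, for instance, to power laws for the pressure with constant or power-law viscosities. We make no claim of optimality for laws that are only smooth, and we do not decide the endpoint $\theta=\theta_*$.
\end{rem}

\begin{rem}
The first entry in \eqref{theta} comes from shear waves. For $d=3$ and $\mu=1$ it is the constant of \cite{HS}. The second comes from plasma waves. Their diffusivity is $\nu/2$, so a purely parabolic argument would give $\nu(s_1+d/2-1)$ under the root. The additional $\nu$ is an effect of the Poisson potential. Under the physical condition $2\mu+d\lambda\ge0$, the minimum is always the first entry, because $s_1+d/2\le d$.
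\end{rem}

In Lebesgue norms, Theorem \ref{T2} takes the following form.

\begin{cor}\label{C1}
Let $p\le r\le\infty$ and $t\ge2$. For every real $k$ with $k+d(\frac12-\frac1r)>-s_1$,
$$\||D|^k\dot S_{j_1}U(t)\|_{L^r}\lesssim\cI\,t^{-\frac{s_1+k}2-\frac d2(\frac12-\frac1r)} .$$
The remainder $\|(\mathrm{Id}-\dot S_{j_1})(a,u,\nabla u)(t)\|_{L^r}$ is $O(t^{-\alpha})$ for every $\alpha$. For analytic laws it is $O(e^{-\theta R\sqrt{t\log t}})$ for every $\theta<\theta_*$.
\end{cor}

The proof of Theorem \ref{T2} has three steps. We first split $U=V+Z$, where $V$ has bounded spectrum and $Z$ contains all the roughness. Using the effective velocity of Hoff \cite{Ho} and Haspot \cite{Ha}, we then show that $Z$ is controlled by the high-frequency tail of $N(V)$. Finally, we estimate $V$ with exponential Fourier weights, as in \cite{FT,HS}, truncated at $|\xi|=R$. The constant $\theta_*$ requires a normal form. That method is due to Shatah \cite{Sh}, and was applied to charged fluids by Guo \cite{G} and by Rousset and Sun \cite{RS}.

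For Theorem \ref{T3}, we let $n$ waves of frequency about $R/n$ interact, using exponential expansions in the spirit of Foias and Saut \cite{FS}. The main point is to bound the resulting coefficient from below by $c^n$. In a degenerate limit we reach the Proudman-Johnson equation \cite{PJ}, whose recursion has positive coefficients. The bound is then carried back to \eqref{NSP} by analytic continuation in the parameters. Positivity on the Fourier side goes back to Montgomery-Smith \cite{MS}, and cascades with one-sided spectrum were studied by Li and Sinai \cite{LS}.

Section 2 collects the tools. Section 3 proves Theorem \ref{T2} and Corollary \ref{C1}, and Section 4 proves Theorem \ref{T3}.

\section{Preliminary}
Let $\chi$ be smooth, radial and nonincreasing, supported in $|\xi|\le4/3$, and equal to $1$ exactly on $|\xi|\le3/4$. Put $\dot S_j=\chi(2^{-j}D)$ and $\ddj=\dot S_{j+1}-\dot S_j$. The Besov and Chemin-Lerner norms are
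$$\|f\|_{\dot B^s_{p,r}}=\big\|2^{js}\|\ddj f\|_{L^p}\big\|_{\ell^r},\qquad
\|f\|_{\tL^q(I;\dot B^s_{p,r})}=\big\|2^{js}\|\ddj f\|_{L^q(I;L^p)}\big\|_{\ell^r},$$
with $I=\R_+$ unless indicated. On a norm, the superscripts $\ell$ and $h$ restrict to $j\le j_0$ and $j\ge j_0-1$. For functions, $f^\ell=\dot S_{j_0}f$ and $f^h=f-f^\ell$. The spectrum of $f$ is the support of $\widehat f$. Throughout,
$$\gamma\triangleq\tfrac12\big(s_1+\tfrac d2-1\big)>0,\qquad\hbox{so that}\qquad\theta_*^2=\min\{4\mu\gamma,\ 2\nu(\gamma+\tfrac12)\}.$$

Besides Bernstein's inequalities and interpolation, we use the following facts from \cite[Chapters 2 and 3]{BCD}, and their versions in the spaces $\tL^q$.
\begin{itemize}
\item Multiplication by an element of $\dot B^{d/p}_{p,1}$ is bounded on $\dot B^s_{p,1}$ for $-d/p<s\le d/p$. This includes $s=d/p-1$, since $p<2d$. Multiplication by an element of $\dot B^{d/2}_{2,1}$ is bounded on $\dot B^s_{2,\infty}$ for $-d/2\le s<d/2$.
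\item For $s>0$, $\|fg\|_{\dot B^s_{p,r}}\lesssim\|f\|_{L^\infty}\|g\|_{\dot B^s_{p,r}}+\|g\|_{L^\infty}\|f\|_{\dot B^s_{p,r}}$. Also $\|F(f)\|_{\dot B^s_{p,r}}\lesssim\|f\|_{\dot B^s_{p,r}}$ if $F$ is smooth, $F(0)=0$ and $\|f\|_{L^\infty}$ is small.
\item $\sum_j2^{jd/p}\|[u\cdot\nabla,\ddj]f\|_{L^p}\lesssim\|\nabla u\|_{\dot B^{d/p}_{p,1}}\|f\|_{\dot B^{d/p}_{p,1}}$.
\item $\|e^{t\mathcal A}\ddj f\|_{L^p}\lesssim e^{-c4^jt}\|\ddj f\|_{L^p}$.
\end{itemize}

Below, $F$ denotes various smooth functions with $F(0)=0$, which are analytic if the laws are. The term $g_1$ is a finite sum of terms of the types
\begin{equation}\label{types}
\partial(F(a)a),\qquad F(a)\partial^2u,\qquad\partial(F(a)\partial u).
\end{equation}
For a pair $V=(E_V,u_V)$ we write $a_V=-\dv E_V$. The next statement is a variant of the product estimates in \cite{DX}.

\begin{prop}\label{split}
Let $V$ have spectrum in a fixed ball, and let $Z$ have spectrum outside a fixed neighborhood of $0$. Suppose that $\|(a_V,a_Z)\|_{L^\infty}$ is small and that
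$\epsilon\triangleq\|V\|_{\dot B^{d/2-1}_{2,1}}+\|(\nabla a_Z,u_Z)\|_{\dot B^{d/p-1}_{p,1}}\le1$.
Then, for each $J\in\Z$, the difference $\cR=N(V+Z)-N(V)$ satisfies
\begin{equation}\label{R}
\|\cR\|_{\dot B^{d/p-1}_{p,1}}+\|\dot S_J\cR\|_{\dot B^{-s_0}_{2,\infty}}+\|\dot S_J\cR\|_{\dot H^{d/2-1}}\lesssim\epsilon\,\|(a_Z,\nabla u_Z)\|_{\dot B^{d/p}_{p,1}} .
\end{equation}
\end{prop}
\begin{proof}
The second norm controls the third, since $-s_0<d/2-1$. Let $1/p^*=1/2-1/p$ and $\mathcal B=\dot B^{d/p}_{p,1}\cap L^{p^*}$. We claim that, if $G$ has spectrum away from $0$,
\begin{equation}\label{prod}
\|fG\|_{\dot B^{d/p-1}_{p,1}}+\|\dot S_J(fG)\|_{\dot B^{-s_0}_{2,\infty}}\lesssim\|f\|_{\mathcal B}\|G\|_{\dot B^{d/p-1}_{p,1}} .
\end{equation}
Only the second norm needs a proof. For $m$ sufficiently negative, $\dot S_J(\dot S_mf\,G)$ has spectrum in an annulus and involves finitely many blocks of $G$. It is bounded in $L^2$ by H\"older's inequality. The rest is a sum of terms $\dot S_J(\ddj f\,\dot\Delta_{j'}G)$ with $j\ge m$ and $|j-j'|\le C$. This sum is bounded in $L^{p/2}\hookrightarrow\dot B^{-s_0}_{2,\infty}$, because $2d/p-1>0$. This proves \eqref{prod}.

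By \eqref{p}, $p^*\ge\max(p,d)$. Hence $a_Z$, $V$ and the derivatives of $V$ are $O(\epsilon)$ in $\mathcal B$. Write $F(a_V+a_Z)-F(a_V)=a_Z\int_0^1F'(a_V+\tau a_Z)\,d\tau$. Up to the projector $\cQ$, the function $\cR$ is then a sum of the term $-u_Z\cdot\nabla u_Z$ and of terms
$$fG\ \hbox{ with }G\in\{a_Z,u_Z,\partial u_Z,\partial^2u_Z\},\qquad\partial(fG)\ \hbox{ with }G\in\{a_Z,\partial u_Z\},$$
where $\|f\|_{\mathcal B}\lesssim\epsilon$. The latter are handled by \eqref{prod} and the algebra property of $\dot B^{d/p}_{p,1}$. For $u_Z\cdot\nabla u_Z$, \eqref{prod} gives the bound $\|u_Z\|_{\dot B^{d/p}_{p,1}}^2\lesssim\epsilon\|\nabla u_Z\|_{\dot B^{d/p}_{p,1}}$.
\end{proof}

We turn to the linear flow. Split a pair $(E,u)$ into $v=\cP u$ and $W=(E,w)$, with $w=\cQ u$. Writing $\xi^2=\xi\cdot\xi$, the symbol of $L$ acts on $v$ as $\Lambda_0(\xi)=-\mu\xi^2$. It acts on $W$ as
$$M(\xi)=\begin{pmatrix}0&1\\-1-\xi^2&-\nu\xi^2\end{pmatrix},\qquad\det(\Lambda-M)=\Lambda^2+\nu\xi^2\Lambda+1+\xi^2 .$$
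For small $\xi$, the eigenvalues of $M$ are
\begin{equation}\label{eig}
\Lambda_\pm(\xi)=-\frac\nu2\xi^2\pm i\sqrt{1+\xi^2-\frac{\nu^2}4(\xi^2)^2}=\pm i-\frac{\nu\mp i}2\,\xi^2+O(|\xi|^4).
\end{equation}

\begin{prop}\label{lin}
There is $\xi_0>0$ such that $|e^{tM(\xi)}|\lesssim e^{-\nu|\xi|^2t/2}$ for $|\xi|\le\xi_0$. On each compact annulus $e^{tM(\xi)}$ decays exponentially, and so does each operator $e^{tL}\ddj$ on $L^p$. With $|U|_\xi\triangleq\langle\xi\rangle^2|\widehat E(\xi)|+|\widehat u(\xi)|$, solutions of $\partial_tU=LU$ satisfy, uniformly in $\xi$,
\begin{equation}\label{unif}
\sup_{t\ge0}|U(t)|_\xi+\int_0^\infty|\xi|^2|\widehat u(t,\xi)|\,dt\lesssim|U(0)|_\xi .
\end{equation}
\end{prop}
\begin{proof}
Near $0$ the eigenvalues \eqref{eig} are separated. For $\xi\ne0$ both have negative real part, so $e^{tM}$ and its $\xi$-derivatives decay exponentially on compact annuli. It remains to check \eqref{unif} for $W$ and large $\xi$. There the eigenvalues are $\Lambda_1\sim-1/\nu$ and $\Lambda_2\sim-\nu|\xi|^2$. We have $\widehat E=A_1e^{\Lambda_1t}+A_2e^{\Lambda_2t}$ with $|\xi|^2(|A_1|+|A_2|)\lesssim|U(0)|_\xi$, and $\widehat w=\partial_t\widehat E$. The bound follows.
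\end{proof}

Finally, we recall the two-constants theorem \cite[Section 4.3]{Ra}.

\begin{prop}\label{two}
Let $\Omega\subset\CC$ be a bounded domain, let $z_0\in\Omega$, and let $I\subset\Omega$ be a compact segment of positive length. There is $\vartheta\in(0,1]$ such that every bounded holomorphic $f$ on $\Omega$ satisfies $|f(z_0)|\le(\max_I|f|)^\vartheta(\sup_\Omega|f|)^{1-\vartheta}$.
\end{prop}

\section{The proof of time-decay estimates}
In this section, constants may depend on an upper bound for $\cI$. Fix $J\ge\max(j_0+3,j_1)$. We split $U=V+Z$, where
\begin{equation}\label{VZ}
\begin{aligned}
\partial_tV&=LV+\dot S_JN(U),&V(0)&=U_0^\ell,\\
\partial_tZ&=LZ+(\mathrm{Id}-\dot S_J)N(U),&Z(0)&=U_0^h .
\end{aligned}
\end{equation}
The spectrum of $V$ is bounded, and that of $Z$ stays away from $0$.

\subsection{First step: bounds for the low frequencies and the critical norm}
This step follows the known argument of \cite{GW,XX,S}. We include it to obtain the form that we need.

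\begin{lem}\label{base}
For $t\ge0$ we have $\|V(t)\|_{\dot B^{-s_1}_{2,\infty}}\lesssim\cI$ and
\begin{equation}\label{crit}
\|V(t)\|_{\dot B^{d/2-1}_{2,1}}+\|(V,\nabla V,a_Z,\nabla u_Z)\|_{\tL^\infty([t+1,\infty);\dot B^{d/p}_{p,1})}\lesssim\cI\langle t\rangle^{-\gamma}.
\end{equation}
Moreover, $\mathcal D_p[1]\lesssim\cI$.
\end{lem}
\begin{proof}
Let $A(t)=\|U(t)\|^\ell_{\dot B^{-s_1}_{2,\infty}}$. Each product in $N(U^\ell)$ has a factor $\partial u^\ell$ or $F(a^\ell)$, which is $O(Y)$ in $\dot B^{d/2}_{2,1}$. The other factor is $O(A)$ in $\dot B^{-s_1}_{2,\infty}$. Applying Proposition \ref{split} to $U^\ell+U^h$, we get
\begin{equation}\label{neg}
\|\dot S_JN(U)\|_{\dot B^{-s_1}_{2,\infty}}\lesssim(A+X)Y .
\end{equation}
Duhamel's formula, Gronwall's lemma and \eqref{energy} give $A\lesssim\cI$. To justify that $A$ is finite, one first uses the weights $\min(2^{-js_1},K2^{j(d/2-1)})$ and then lets $K\to\infty$. These weights define a sum of two Besov spaces, on which the product estimate holds uniformly in $K$.

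Theorem \ref{T1}, applied from time $t$, gives $\sup_{\tau\ge t}X(\tau)+\int_t^\infty Y\,d\tau\lesssim X(t)$. Splitting at the frequency $\delta\le1$ gives $X\lesssim\delta^{2\gamma}A+\delta^{-2}Y$. Averaging over $[t,2t]$, we find
$$X(2t)\le C\delta^{2\gamma}\cI+C\delta^{-2}t^{-1}X(t).$$
Take $\delta^2=2^{\gamma+1}C/t$ for large $t$ and iterate. This yields $X(t)\lesssim\cI\langle t\rangle^{-\gamma}$.

For $j\le j_0-2$ we have $\ddj V=\ddj U$. By \eqref{neg} and Proposition \ref{lin}, the finitely many other blocks of $V$ are bounded in $L^2$ by
$$C\cI\Big(e^{-ct}+\int_0^te^{-c(t-\tau)}Y\,d\tau\Big)\lesssim\cI\langle t\rangle^{-\gamma}.$$
As the spectrum of $V$ is bounded, all the claims on $V$ follow.

Next, write the velocity equation as $\partial_tu-\mathcal Au-\mathcal Lu=G$. Here $\mathcal L\phi$ collects the terms $u\cdot\nabla\phi$, $F(a)\partial^2\phi$ and $\partial(F(a)\partial\phi)$, while $G$ is $O(X(0))$ in $\tL^\infty(\dot B^{d/p-1}_{p,1})$. For $q=1$ and $q=\infty$,
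$$\|\mathcal L\phi\|_{\tL^q([0,T];\dot B^{d/p-1}_{p,1})}\lesssim c_0\|\nabla\phi\|_{\tL^q([0,T];\dot B^{d/p}_{p,1})}.$$
The function $\phi=\min(t,1)u$ solves the same linear equation, with zero data and source $\mathbf 1_{t<1}u+\min(t,1)G$. The Neumann series for this problem converges to $\phi$ in the norm with $q=1$. It also converges in the norm with $q=\infty$, uniformly in $T$. Thus
$$\|\min(t,1)\nabla u\|_{\tL^\infty(\dot B^{d/p}_{p,1})}\lesssim X(0),$$
which gives $\mathcal D_p[1]\lesssim\cI$. Applying this bound and \eqref{energy} from time $t$, we obtain the claim on $Z=U-V$.
\end{proof}

\subsection{Second step: control of the rough part and algebraic weights}
From now on $\cR=N(U)-N(V)$, and
$$S(t)\triangleq\big\||\xi|^{d/2+2}\widehat{N(V)}(t)\big\|_{L^2(|\xi|\ge R)} .$$

\begin{prop}\label{slave}
There are $c_1>0$ and $t_0\ge2$ such that, for $t\ge t_0$,
\begin{equation}\label{H}
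\cH(t)\triangleq\big\|e^{-c_1(t-\tau)}(a_Z,\nabla u_Z)(\tau)\big\|_{\tL^\infty([t_0,t];\dot B^{d/p}_{p,1})}\lesssim\cI e^{-c_1t}+\sup_{t_0\le\tau\le t}e^{-c_1(t-\tau)}S(\tau).
\end{equation}
\end{prop}
\begin{proof}
Write $|\phi|_*=\sup_{t_0\le\tau\le t}e^{-c_1(t-\tau)}\|\phi(\tau)\|_{L^p}$, and let $\Sigma$ be the right-hand side of \eqref{H}. Let $a_j,E_j,u_j$ be the dyadic blocks of $a_Z,E_Z,u_Z$. Put $N_j=\ddj(\mathrm{Id}-\dot S_J)N(U)$ and
$$f_j=[u\cdot\nabla,\ddj]a_Z-\ddj\big(a_Z\dv u+\dv(a_Vu_Z)+\dv(a_Vu_V)\big).$$
The symbol of $\mathrm{Id}-\dot S_J$ vanishes for $|\xi|\le R$, and $\dv(a_Vu_V)$ is the divergence of the first component of $N(V)$. The terms involving $V$ alone are therefore bounded through $S$. For the others we use \eqref{crit}, the commutator estimate, and the $\tL^\infty$ version of the bound for the first norm in \eqref{R}. We obtain
\begin{equation}\label{src}
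\sum_j2^{j(d/p-1)}|N_j|_*+\sum_{j>J+3}2^{jd/p}|f_j|_*\lesssim t_0^{-\gamma}\cH(t)+\Sigma .
\end{equation}

For $j>J+3$, the effective velocity $y_j=u_j+\nu^{-1}E_j$ satisfies
\begin{align*}
\partial_ta_j+u\cdot\nabla a_j+\nu^{-1}a_j&=f_j-\dv y_j,\\
\partial_ty_j-\mathcal Ay_j&=\ddj\big(g+\nu^{-1}\cQ(au)\big)+\nu^{-1}\cQ u_j-E_j .
\end{align*}
Recall that $\|\dv u\|_{L^1(L^\infty)}\lesssim1$. For $c_1\le1/(2\nu)$ and $j$ large, the $L^p$ estimates for these equations read
\begin{align*}
|a_j|_*&\lesssim e^{-c_1(t-t_0)}\|a_j(t_0)\|_{L^p}+|f_j|_*+2^j|y_j|_*,\\
2^j|y_j|_*&\lesssim e^{-c_1(t-t_0)}2^j\|y_j(t_0)\|_{L^p}+2^{-j}\big(|N_j|_*+|y_j|_*+2^{-j}|a_j|_*\big).
\end{align*}
The last two terms can be absorbed when $j$ exceeds a fixed $J_1$. For the finitely many nonzero blocks with $j\le J_1$, we use \eqref{VZ} and Proposition \ref{lin}. If $c_1$ is small enough, they give $|\ddj Z|_*\lesssim e^{-c_1(t-t_0)}\|\ddj Z(t_0)\|_{L^p}+|N_j|_*$.

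Summing over $j$ and using \eqref{src}, we get $\cH\le Ct_0^{-\gamma}\cH+C(t_0)\Sigma$. Since $\cH$ is finite by \eqref{crit}, it suffices to take $t_0$ large.
\end{proof}

The blocks $j\ge j_1$ of $V$ are finite in number and have spectrum in $|\xi|\ge R$. Cutting $\R_+$ into unit intervals, we see that for any nondecreasing weight,
\begin{equation}\label{sum}
\mathcal D_p[\varpi]\lesssim\varpi(t_0+2)\cI+\sum_{n\ge t_0+1}\varpi(n)\Big(\cH(n)+\sup_{n-1\le t\le n}\|\widehat V(t)\|_{L^2(|\xi|\ge R)}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2} (i)]
Let $\sigma\ge d/2+4$ and $t\geq t_0$. The tame estimates, Bernstein's inequality and interpolation give
\begin{align*}
S\lesssim\|N(V)\|_{\dot H^{\sigma-2}}&\lesssim\|V\|_{L^\infty}\|V\|_{\dot H^{\sigma-1}}+\|\nabla V\|_{L^\infty}\|V\|_{\dot H^{\sigma-2}}\\
&\lesssim\|V\|_{\dot H^{d/2-1}}\|V\|_{\dot H^\sigma}\lesssim t^{-\gamma}\|V\|_{\dot H^\sigma}.
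\end{align*}
Set $\mathcal M(t)=\sup_{\tau\le t}\langle\tau\rangle^{(s_1+\sigma)/2}\|V(\tau)\|_{\dot H^\sigma}$. This is $O(\cI)$ on bounded intervals. By \eqref{H},
$$\cH(t)\lesssim t^{-(s_1+\sigma)/2}\big(\cI+\mathcal M(t)\big).$$
On bounded sets of frequencies, $|\xi|^2e^{-c|\xi|^2\tau}\lesssim(1+\tau)^{-1}$. Duhamel's formula on $[t/2,t]$ and \eqref{R} thus give, for $t\ge2t_0$,
$$\|V(t)\|_{\dot H^\sigma}\lesssim t^{-\frac12(\sigma+1-\frac d2)}\|V(t/2)\|_{\dot H^{d/2-1}}+t^{-\gamma}\log t\,\sup_{[t/2,t]}\big(\|V\|_{\dot H^\sigma}+\cH\big).$$
Since $t^{-\gamma}\log t\to0$, it follows that $\mathcal M\lesssim\cI$. Now $\sigma$ is arbitrary, and we may interpolate with the bound in $\dot B^{-s_1}_{2,\infty}$. For all $s>-s_1$ and all $\alpha$,
\begin{equation}\label{poly}
\|V(t)\|_{\dot B^s_{2,1}}\lesssim\cI\langle t\rangle^{-\frac{s_1+s}2}\quad(t\ge0),\qquad S(t)+\cH(t)\lesssim\cI t^{-\alpha}\quad(t\ge t_0).
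\end{equation}
For $j\le j_0$, the block $\ddj Z=\ddj e^{tL}U_0^h$ decays exponentially in $L^2$, and it vanishes if $j\le j_0-2$. Together with \eqref{sum} and \eqref{poly}, this proves (i).
\end{proof}

\subsection{Third step: exponential weights and a normal form}
Assume now that the laws are analytic. By \eqref{sum}, part (ii) follows from the next proposition, applied with a slightly larger $\theta$.

\begin{prop}\label{expo}
For $0<\theta<\theta_*$ and $t\ge t_0$,
$$\cH(t)+\|\widehat V(t)\|_{L^2(|\xi|\ge R)}\lesssim\cI e^{-\theta R\sqrt{t\log t}}.$$
\end{prop}
\begin{proof}
Choose $\gamma'<\gamma$ such that
\begin{equation}\label{gp}
\theta^2<4\mu\gamma',\qquad\theta^2<2\nu(\gamma'+\tfrac12).
\end{equation}
Fix $\eta\in(0,1)$. For large $T$ we work on $[t_1,t_1+T]$, where $t_1=\eta T$, and we set
$$h=T^{-1/2},\quad\omega=h+|\xi|,\quad\beta=\theta\sqrt{\frac{\log T}T},\quad b=\gamma'\,\frac{\log T}T,\quad m=e^{\beta(t-t_1)\min(|\xi|,R)} .$$
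All constants below are independent of $T$.

\smallskip\noindent\emph{A scale of norms.} For $0\le k\le6$, define
$$\|f\|_k=h^{-7}\big\||\xi|^{d/2-1}\omega^{8-k}m\widehat f\,\big\|_{L^2} .$$
We call $k$ the order of the norm. By the Cauchy-Schwarz inequality, $\|m\widehat f\|_{L^1}\lesssim h^k\|f\|_k$. Also $\|f\|_{k+l}\le h^{-l}\|f\|_k$. The weight $m$ is submultiplicative, and $|\xi|^{d/2-1}\omega^{8-k}$ is subadditive up to a constant. Young's inequality therefore gives
\begin{equation}\label{calc}
\|fg\|_{k+l}\lesssim\|f\|_k\|g\|_l,\qquad\|\nabla f\|_{k+1}\le\|f\|_k .
\end{equation}
If $f$ has spectrum in a fixed ball, the order may be lowered: $\|f\|_l\lesssim\|f\|_k$ for $l\le k$. Since $\|fg\|_1\lesssim h\|f\|_1\|g\|_1$, summing the power series gives $\|F(f)\|_1\lesssim\|f\|_1$ when $\|f\|_1\lesssim1$ and $T$ is large.

Let $v=\cP u_V$ and $W=(E,w)=(E_V,\cQ u_V)$. We measure $W$ at an order that decreases in time:
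$$\Phi(t)=\|v\|_1+\|W\|_k,\qquad k=k(t)=1-\frac{t-t_1}T .$$
Put $\kappa(t)=h^{-7}e^{\beta R(t-t_1)}$ and $\mathcal G=\Phi^2+T^{-\gamma}\kappa\cH$. By \eqref{poly}, $\Phi(t_1)\lesssim\cI T^{-\gamma}$. Let $\delta=(\gamma-\gamma')/2$. We argue on the largest interval starting at $t_1$ on which $\Phi\le T^{-\delta}$.

By \eqref{calc}, $a_V$ is $O(\Phi)$ at order $k+1$. Hence $a_Vu_V$ and $u_V\cdot\nabla u_V$ are $O(\Phi^2)$ at order $1$. By \eqref{types}, $\|g_1(V)\|_3\lesssim\Phi^2$. These bounds and \eqref{R} imply
\begin{equation}\label{SR}
\kappa S\lesssim\Phi^2,\qquad\|\dot S_J\cR\|_3\lesssim\kappa\|\dot S_J\cR\|_{\dot H^{d/2-1}}\lesssim T^{-\gamma}\kappa\cH .
\end{equation}

\smallskip\noindent\emph{The normal form.} Let $\cJ(E,w)=(w,-E)$ and $L_2(E,w)=(0,\Delta E+\nu\Delta w)$. Define
$$Q_1(W,W')=-\dot S_J\big(\cQ(w'\dv E),\,\cQ(w\cdot\nabla w')\big),\qquad Q_2(v,W)=-\dot S_J\cP(v\cdot\nabla w+w\cdot\nabla v).$$
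Since $\cP(w\cdot\nabla w)=0$, the equation for $V$ becomes
$$\partial_tW=(\cJ+L_2)W+Q_1(W,W)+\cR_1,\qquad\partial_tv=\mu\Delta v+Q_2(v,W)+\cR_2 .$$
Here $\cR_2$ consists of projections of $v\cdot\nabla v$, $g_1(V)$ and $\cR$. The term $\cR_1$ contains, in addition, projections of $a_Vv$, $v\cdot\nabla w$ and $w\cdot\nabla v$. All of these carry the cut-off $\dot S_J$. With $W^\sharp=\partial_tW-\cJ W$, \eqref{calc} and \eqref{SR} give
\begin{equation}\label{rem}
\|\cR_1\|_{k+2}+\|\cR_2\|_3\lesssim\mathcal G,\qquad\|W^\sharp\|_1+\|\partial_tv\|_2\lesssim\Phi+\mathcal G .
\end{equation}
The terms $Q_1$ and $Q_2$ are not of sufficiently high order, and we remove them. Set
$$B(W,W')=\frac12\int_0^\pi e^{-s\cJ}Q_1(e^{s\cJ}W,e^{s\cJ}W')\,ds .$$
Since $e^{\pi\cJ}=-\mathrm{Id}$, we have $B(\cJ W,W)+B(W,\cJ W)-\cJ B(W,W)=-Q_1(W,W)$. Using also $\cJ^2=-\mathrm{Id}$, we find that $\widetilde W=W+B(W,W)$ and $\widetilde v=v+Q_2(v,\cJ W)$ satisfy
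\begin{align*}
(\partial_t-\cJ-L_2)\widetilde W&=\cR_1+B(W^\sharp,W)+B(W,W^\sharp)-L_2B(W,W),\\
(\partial_t-\mu\Delta)\widetilde v&=\cR_2+Q_2(\partial_tv,\cJ W)+Q_2(v,\cJ W^\sharp)-\mu\Delta Q_2(v,\cJ W).
\end{align*}
Each of $B$ and $Q_2$ contains one derivative. By \eqref{calc} and \eqref{rem}, the right-hand sides are $O(\mathcal G)$ at orders $k+2$ and $3$ respectively. Moreover, $\|\widetilde W-W\|_k+\|\widetilde v-v\|_1\lesssim\Phi^2$.

\smallskip\noindent\emph{The weighted semigroup.} By Proposition \ref{lin}, $|e^{tM(\xi)}|\lesssim e^{-\mathfrak d(\xi)t}$ on the spectrum of $V$. Here $\mathfrak d=\nu|\xi|^2/2$ for $|\xi|\le\xi_0$, and $\mathfrak d$ is a positive constant elsewhere. We claim that on this spectrum, for large $T$,
\begin{equation}\label{sym}
\beta|\xi|-b-\mu|\xi|^2\le-c\omega^2,\qquad\beta|\xi|-b+\frac{\log\omega}T-\mathfrak d(\xi)\le-c\omega^2 .
\end{equation}
The first inequality follows from \eqref{gp} and $\beta|\xi|\le\mu_1|\xi|^2+\beta^2/(4\mu_1)$, with $\mu_1$ slightly below $\mu$. If $|\xi|\le4\beta/\nu$, then $\log\omega\le-(\frac12-o(1))\log T$, and the second inequality follows from \eqref{gp} in the same way. If $|\xi|\ge4\beta/\nu$, it follows from $\beta|\xi|\le\mathfrak d/2$ and $T^{-1}\log\omega\le b/2$.

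The logarithmic time derivative of $e^{-b(t-t_1)}m\,\omega^{-k(t)}$ is at most $\beta|\xi|-b+T^{-1}\log\omega$. By \eqref{sym}, both weighted propagators are thus bounded by $Ce^{-c\omega^2(t-\tau)}\lesssim\omega^{-2}(1+t-\tau)^{-1}$. They gain two orders, and Duhamel's formula gives
\begin{equation}\label{Psi}
\Psi(t)\triangleq\sup_{t_1\le\tau\le t}e^{-b(\tau-t_1)}\Phi(\tau)\lesssim\cI T^{-\gamma}+\log T\sup_{t_1\le\tau\le t}e^{-b(\tau-t_1)}\mathcal G(\tau).
\end{equation}

\smallskip\noindent\emph{Conclusion.} For large $T$ we have $\beta R\le c_1$. In \eqref{H}, use \eqref{poly} for $\tau\le t_1$ and \eqref{SR} for $\tau\ge t_1$. This gives
$$e^{-b(t-t_1)}\kappa(t)\cH(t)\lesssim\cI T^{-\gamma}+\Psi(t).$$
Then \eqref{Psi} becomes $\Psi\lesssim\cI T^{-\gamma}+T^{-\delta}(\log T)\Psi$, so $\Psi\lesssim\cI T^{-\gamma}$. Since $e^{bT}=T^{\gamma'}$, we obtain $\Phi+\kappa\cH\lesssim\cI T^{-2\delta}$. By continuity of $\Phi$, this holds on all of $[t_1,t_1+T]$.

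At $t=(1+\eta)T$ it yields $\cH(t)+\|\widehat V(t)\|_{L^2(|\xi|\ge R)}\lesssim\cI e^{-\theta R\sqrt{T\log T}}$. As $\theta<\theta_*$ and $\eta>0$ are arbitrary, the proposition follows.
\end{proof}

\subsection{The proof of Corollary \ref{C1}}
For the blocks $j\le j_0$ of $\dot S_{j_1}U$, use Bernstein's inequality and Theorem \ref{T2} (i) with $s=k+d(\frac12-\frac1r)$. The finitely many other blocks decay faster than any power, by (i) with the threshold $j_0$. The claims on $\mathrm{Id}-\dot S_{j_1}=\sum_{j\ge j_1}\ddj$ follow from Bernstein's inequality and the bounds for $\mathcal D_p$. \qed

\section{The proof of optimality}
In this section the laws are analytic. We write $N(U)=\sum_{m\ge2}N_m(U,\dots,U)$, with $N_m$ symmetric and $m$-linear. Fix $\theta>\theta_*$ and numbers
\begin{equation}\label{R12}
R<R_1<R_2<\theta R/\theta_* .
\end{equation}
The integer $n$ will be large, and $h$ will be of size $1/n$. We distinguish two cases:
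$$(\kappa_*,\gamma_*)=\begin{cases}(\mu,\gamma)&\hbox{if }4\mu\gamma\le\nu(2\gamma+1)\quad\hbox{(shear case)},\\(\nu/2,\gamma+\frac12)&\hbox{otherwise\quad(plasma case)}.\end{cases}$$
In both cases $\theta_*=2\sqrt{\kappa_*\gamma_*}$. In the plasma case, $\nu<2\mu$.

\subsection{First step: bounds for the interaction coefficients}
The operators $\cP,\cQ,L,N_m$ act algebraically on exponentials with complex frequencies $\xi$, provided that $\xi^2\ne0$. A \emph{letter} is a solution $c\,e^{ih\zeta\cdot x+\Lambda_\sigma(h\zeta)t}$ of $\partial_tU=LU$, with $\zeta\in\CC^d$ and index $\sigma\in\{0,1,-1\}$. Its amplitude $c=(E,u)$ is
$$c=(0,h\mathsf v)\ \hbox{ with }\zeta\cdot\mathsf v=0\ \hbox{ if }\sigma=0,\qquad c=\alpha\,(\zeta,\Lambda_\pm(h\zeta)\zeta)\ \hbox{ with }\alpha\in\CC\ \hbox{ if }\sigma=\pm1 .$$
A \emph{word} $\bw$ is a finite sequence of letters, and $|\bw|$ is its length. Let $\zeta_\bw$, $\Lambda_\bw$ and $\sigma_\bw$ be the sums of $\zeta$, $\Lambda_\sigma(h\zeta)$ and $\sigma$ over its letters. Put $e_\bw=e^{ih\zeta_\bw\cdot x+\Lambda_\bw t}$. For $|\bw|\ge2$, define the amplitude $c_\bw=(E_\bw,u_\bw)$ by
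\begin{equation}\label{rec}
(\partial_t-L)(c_\bw e_\bw)=\sum_{m\ge2}\ \sum_{\bw=\bw_1\cdots\bw_m}N_m(c_{\bw_1}e_{\bw_1},\dots,c_{\bw_m}e_{\bw_m}).
\end{equation}
The inner sum runs over the splittings into consecutive nonempty subwords. Summing $z^{|\bw|}c_\bw e_\bw$ over all words in given letters produces a formal power series solution of \eqref{sys}.

Let $W_\bw,v_\bw$ be the two parts of $c_\bw$, and let $\omega=|h|\,|\bw|$. The \emph{size} of the amplitude is
$$[c_\bw]=\begin{cases}\omega^{-1}|W_\bw|+\omega^{-1}|v_\bw|&\hbox{if }\sigma_\bw=0,\\|W_\bw|+\omega^{-2}|v_\bw|&\hbox{if }|\sigma_\bw|=1,\\\omega^{-1}|W_\bw|+\omega^{-2}|v_\bw|&\hbox{if }|\sigma_\bw|\ge2 .\end{cases}$$
When $\nu<2\mu$, we set $b_0=\sqrt{\mu/\nu-1/4}$ and, for $0\le s\le1$,
$$\zeta_*^\pm(s)=\tfrac{1+s}2\,e_1\pm(1-s)b_0e_2,\qquad q_*=|\zeta^\pm_*(s)|^2 .$$
Note that
\begin{equation}\label{res}
\mu(1+s)^2-\nu q_*=(4\mu-\nu)s .
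\end{equation}
We consider two configurations.
\begin{itemize}
\item[(S)] All letters have index $0$ and $|\zeta-e_1|\le\eta_0$. The number $nh$ is nonzero and lies in $\Omega_0=\{\rho\in\CC:|\re\rho|<R_2+1,\ |\im\rho|<1/2\}$.
\item[(P)] We have $\nu<2\mu$ and $0<nh\le R_2$. For some $s\in[0,1]$, every letter has index $\pm1$ and $|\zeta-\zeta^\pm_*(s)|\le\eta_0$, with the same sign.
\end{itemize}
In (P), the words of length $2$ and index $0$ are called \emph{exceptional}.

\begin{lem}\label{major}
Let $\eta_0$ be small and $n$ large, depending on $R_2,\mu,\nu$. Assume \emph{(S)} or \emph{(P)}. Suppose that the letters and the exceptional words have amplitudes of size at most $C_0$. Then \eqref{rec} determines $c_\bw$ for all other words of length $k\le n$, holomorphically in the parameters, and $[c_\bw]\le C^k$ with $C$ independent of $n$. In \emph{(P)} with $s=1$, no assumption on the exceptional words is needed.
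\end{lem}
\begin{proof}
Let $2\le k\le n$, and write $\xi=h\zeta_\bw$, $\Lambda=\Lambda_\bw$, $\sigma=\sigma_\bw$. We have $\zeta_\bw=\zeta'+O(\eta_0k)$, where $\zeta'$ is the sum of the reference vectors $e_1$ or $\zeta^\pm_*(s)$. It is real, and $k/2\le|\zeta'|\le Ck$. The projectors are therefore bounded, and $|\xi|\lesssim\omega\lesssim1$. Also $\Lambda=i\sigma+O(1/n)$. We claim that
\begin{equation}\label{resolv}
|(\Lambda-M(\xi))^{-1}|\lesssim\begin{cases}\omega^{-2},&|\sigma|=1,\\1,&|\sigma|\ne1,\end{cases}\qquad|\Lambda+\mu\xi^2|^{-1}\lesssim\begin{cases}\omega^{-2},&\sigma=0,\\1,&\sigma\ne0,\end{cases}
\end{equation}
where the second bound excludes the exceptional words. Put $\epsilon_0=\eta_0+1/n$.

In case (S), $\Lambda+\mu\xi^2=\mu h^2(k^2-k+O(\eta_0k^2))$. Further, $\det(\Lambda-M)=1+k^2h^2+O(\epsilon_0)$ and $\re(k^2h^2)\ge-1/4$. This proves \eqref{resolv}.

In case (P), $x=h^2|\zeta'|^2$ is positive and bounded. If $\sigma\ne0$, then $|\im(\Lambda+\mu\xi^2)|\ge1/2$. If $\sigma=0$ and $k=2l$, then by \eqref{eig} and \eqref{res},
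$$h^{-2}(\Lambda+\mu\xi^2)=\mu(1+s)^2(l^2-l)+l(4\mu-\nu)s+O(\epsilon_0k^2).$$
This has modulus $\gtrsim k^2$ if $l\ge2$, and also if $l=s=1$. Next,
$$\det(\Lambda-M)=1-\sigma^2+x(1+i\nu\sigma)+O\big(\epsilon_0(1+|\sigma|)\big).$$
For $|\sigma|\ne1$ the main term does not vanish for any $x\ge0$, and its modulus is $\gtrsim1+\sigma^2$. For $|\sigma|=1$ we have $k\ge3$, and \eqref{eig} gives the finer expansion
$$h^{-2}\det(\Lambda-M)=|\zeta'|^2-q_*+i\nu\sigma\big(|\zeta'|^2-kq_*\big)+O(\epsilon_0k^2).$$
Here $|\zeta'|^2-q_*=(k^2-1)(1+s)^2/4\gtrsim k^2$. Thus \eqref{resolv} holds.

We now bound the terms on the right of \eqref{rec}, omitting the factor $C^m\prod_i[c_{\bw_i}]$. Each derivative costs $O(\omega)$, including the one in $a=-\dv E$.
\begin{itemize}
\item By \eqref{types}, the terms from $g_1$ are $O(\omega^3)$.
\item The terms $au$ and $u\cdot\nabla u$ are $O(\omega)$. If $|\sigma|=1$ they are $O(\omega^2)$, since one of the two subwords has even index.
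\item In $\cP(u\cdot\nabla u)$ at least one factor is a $v$, so this term is $O(\omega^2)$. If $\sigma=0$ it is $O(\omega^3)$. Indeed, either both subwords have index $0$ and amplitude $O(\omega)$, or neither has index $0$ and the factor $v$ is $O(\omega^2)$.
\end{itemize}
Combining these bounds with \eqref{resolv}, we get
$$[c_\bw]\le\sum_{m\ge2}C^m\sum_{\bw=\bw_1\cdots\bw_m}\prod_i[c_{\bw_i}].$$
Hence $[c_\bw]$ is at most the $k$th Taylor coefficient of the solution of $y=C_0(z+z^2)+\sum_{m\ge2}(Cy)^m$, $y(0)=0$. This solution is analytic near $0$ by the implicit function theorem.
\end{proof}

\subsection{Second step: lower bounds for the interaction coefficients}
The \emph{content} of a word records how many times each letter occurs. Upper indices denote Cartesian components.

\begin{prop}\label{casc}
Let $0<\eta\le\eta_0$. There are $c,C>0$ such that the following holds for every large even $n$. There exist $h\in[R_1/n,R_2/n]$, at most eight letters with $|\zeta-e_1|\le\eta$ and size at most $C$, and a content $\mathbf n$ of length $n$, such that
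$$\Big|\sum_{\bw\ \mathrm{of\ content}\ \mathbf n}u^1_\bw\Big|\ge c^n .$$
The letters have index $0$ in the shear case and indices $\pm1$ in the plasma case.
\end{prop}

There are at most $(n+1)^8$ contents. It therefore suffices to bound from below
$$\Sigma_n\triangleq\sum_{|\bw|=n,\ \sigma_\bw=0}u^1_\bw .$$
This is done in the next two lemmas. We fix $\eta'>0$ sufficiently small compared with $\eta$. All vectors in these lemmas lie in the complex span of $e_1$ and $e_2$.

\begin{lem}\label{shear}
Let $I\subset(0,R_2]$ be a compact interval of positive length. For $\epsilon>0$, consider the four letters of index $0$ with
\begin{equation}\label{four}
\zeta=(r,\pm\epsilon),\qquad\mathsf v=\tfrac i2\,(1,\mp r/\epsilon),\qquad r\in\{r_1,r_2\}=\{1,1+\eta'\}.
\end{equation}
There is $c>0$ such that, for every large $n$, one has $|\Sigma_n|\ge c^n$ for some $\epsilon\in[\eta'/4,\eta'/2]$ and some $h$ with $nh\in I$.
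\end{lem}
\begin{proof}
Let $\mathsf v_\bw$ be the amplitudes generated by \eqref{four}, with $h=1$, for the incompressible Navier-Stokes equations with viscosity $\mu$. In the variables $y=(x_1,\epsilon x_2)$ and $\mathsf u=(\mathsf v^1,\epsilon\mathsf v^2)$, these equations read
\begin{equation}\label{inc}
\partial_t\mathsf u+\mathsf u\cdot\nabla\mathsf u+G\nabla\pi=\mu\dv(G\nabla\mathsf u),\qquad\dv\mathsf u=0,\qquad G=\mathrm{diag}(1,\epsilon^2).
\end{equation}
The letters now have frequencies $(r,\pm1)$ and amplitudes $\frac i2(1,\mp r)$.

Let $\epsilon$ be complex, with $|\epsilon|<\eta'$. For a word of length $k\ge2$ and frequency $\zeta$, the projector $\mathrm{Id}-G\zeta\otimes\zeta/(\zeta\cdot G\zeta)$ is bounded. The divisor in the recursion is $\mu(k^2-k+O(\eta'k^2))$. The majorant argument of Lemma \ref{major} gives $|\mathsf u_\bw|\le C^k$. Thus $f_n(\epsilon)=\sum_{|\bw|=n}\mathsf u^1_\bw$ is holomorphic and bounded by $C^n$.

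At $\epsilon=0$ the pressure disappears from the equation for $\mathsf u^2$. By the symmetry of the letters, the formal solution has $\mathsf u^2$ odd in $y_2$. Differentiate that equation in $y_2$ and set $y_2=0$. With $\phi=\mathsf u^1|_{y_2=0}$, and primes for $y_1$-derivatives, we obtain the Proudman-Johnson equation
$$\partial_t\phi'-\mu\phi'''=(\phi')^2-\phi\phi'' .$$
For $\mathbf k=(k_1,k_2)$, let $r_{\mathbf k}=k_1r_1+k_2r_2$ and $q_{\mathbf k}=k_1r_1^2+k_2r_2^2$. Write
$$\phi=i\sum_{\mathbf k}z^{|\mathbf k|}\beta_{\mathbf k}e^{ir_{\mathbf k}y_1-\mu q_{\mathbf k}t}.$$
Then $\beta_{(1,0)}=\beta_{(0,1)}=1$ and, for $|\mathbf k|\ge2$,
$$\mu\,r_{\mathbf k}(r_{\mathbf k}^2-q_{\mathbf k})\,\beta_{\mathbf k}=\frac12\sum_{\mathbf k'+\mathbf k''=\mathbf k}(r_{\mathbf k'}-r_{\mathbf k''})^2\beta_{\mathbf k'}\beta_{\mathbf k''} .$$
Hence every $\beta_{\mathbf k}$ is nonnegative. Let $B_k=\sum_{|\mathbf k|=k}\beta_{\mathbf k}$. We have $B_1>0$, and $B_2>0$ because $r_1\ne r_2$.

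For $k\ge3$, keep only the terms with $|\mathbf k'|=l=\lfloor k/3\rfloor$. They have $r_{\mathbf k''}-r_{\mathbf k'}\ge k/6$, so $B_k\ge c_2k^{-1}B_lB_{k-l}$. Since $8l(k-l)\ge k^2$, induction gives $B_k\ge8c_2^{-1}kc_3^k$, where $c_3>0$ is chosen to make this true for $k=1,2$. Thus $|f_n(0)|=B_n\ge c^n$. By Proposition \ref{two}, $|f_n(\epsilon)|\ge c^n$ for some $\epsilon\in[\eta'/4,\eta'/2]$, with a smaller $c$.

Fix this $\epsilon$ and return to \eqref{rec}. By Lemma \ref{major}, $h^{-1}\Sigma_n$ is a holomorphic function of $\rho=nh\in\Omega_0\setminus\{0\}$, bounded by $C^n$. It therefore extends to $\rho=0$.

Let $h\to0$ with the word fixed. All amplitudes are $O(h)$. The right-hand side of \eqref{rec} is $O(h^3)$, and the part coming from $g_1$ is $O(h^5)$. By \eqref{resolv}, $W_\bw=O(h^3)$. It follows by induction that $h^{-1}v_\bw\to\mathsf v_\bw$. So the value of $h^{-1}\Sigma_n$ at $\rho=0$ is $f_n(\epsilon)$. Proposition \ref{two}, applied in $\Omega_0$ with the segment $I$, completes the proof.
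\end{proof}

This proves Proposition \ref{casc} in the shear case. In the plasma case, we produce each shear letter by a resonant pair of plasma waves.

\begin{lem}\label{plasma}
Let $\nu<2\mu$. For every large even $n$, there are $h\in[R_1/n,R_2/n]$ and eight letters of indices $\pm1$, with $|\zeta-e_1|\le\eta$ and size at most $C$, such that $|\Sigma_n|\ge c^n$. Here $c,C>0$ do not depend on $n$.
\end{lem}
\begin{proof}
Apply Lemma \ref{shear} with length $n/2$ and $I=[R_1/2,R_2/2]$. This fixes $\epsilon$, $h$ and four shear letters with real vectors $\zeta_1,\dots,\zeta_4$.

\smallskip\noindent\emph{Resonant pairs.} For a small real $\varsigma$, put
$$\zeta_j^\pm=(\tfrac12\pm\varsigma)\zeta_j\pm b_j\zeta_j^\perp,\qquad x_j=\tfrac14+\varsigma^2+b_j^2 .$$
Then $\zeta_j^++\zeta_j^-=\zeta_j$, and
$$q^\pm\triangleq(\zeta_j^\pm)^2=|\zeta_j|^2(x_j\pm\varsigma),\qquad2\zeta_j^+\cdot\zeta_j^-=|\zeta_j|^2(1-2x_j).$$
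We impose the resonance
\begin{equation}\label{reson}
\Lambda_+(h\zeta_j^+)+\Lambda_-(h\zeta_j^-)=\Lambda_0(h\zeta_j).
\end{equation}
By \eqref{eig}, it reads $\nu x_j=\mu+i\varsigma+O(h^2)$. The implicit function theorem gives a complex solution $b_j=b_0+O(|\varsigma|+h^2)$.

When $u$ is a gradient, the quadratic part of $\cP g$ is
$$\cP\big((2\mu'-\nu)\,a\Delta u+2\mu'\,\nabla a\cdot\nabla u\big).$$
The letters with vectors $\zeta_j^\pm$ and $\alpha=1$ have $a=-ihq^\pm$ and $u=\pm i\zeta_j^\pm+O(h^2)$. The solenoidal force that they produce together, summed over the two orderings, is therefore
\begin{align*}
&-2h^3b_j\Big((2\mu'-\nu)q^+q^-+\mu'(q^++q^-)\,\zeta_j^+\cdot\zeta_j^-+O(h^2)\Big)\zeta_j^\perp\\
&\qquad=-2h^3b_j|\zeta_j|^4\big(\Gamma(\varsigma)+O(h^2)\big)\zeta_j^\perp ,
\end{align*}
where
$$\Gamma(\varsigma)=\mu'x-\nu x^2+(\nu-2\mu')\varsigma^2,\qquad x=(\mu+i\varsigma)/\nu .$$
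The numbers $\Gamma(0)=\mu(\mu'-\mu)/\nu$ and $\Gamma'(0)=i(\mu'-2\mu)/\nu$ cannot both vanish. Hence $\Gamma(\varsigma)\ne0$ for all small $\varsigma\ne0$.

\smallskip\noindent\emph{A deformation.} Let $\Omega$ be the complex $\eta'$-neighborhood of $[0,1]$. For $s\in\Omega$, put $\zeta_j^\pm(s)=(1-s)\zeta_j^\pm+se_1$. If $|\varsigma|\le\eta'$, these vectors are in configuration (P). The divisors of the exceptional words are $h^2D_{ij}(s)$, where
$$D_{ij}(s)=h^{-2}\big(\Lambda_+(h\zeta_i^+(s))+\Lambda_-(h\zeta_j^-(s))\big)+\mu\big(\zeta_i^+(s)+\zeta_j^-(s)\big)^2 .$$
By \eqref{res}, $D_{ij}(s)=(4\mu-\nu)s+O(\eta')$ for $|s|\le2$. By \eqref{reson}, $D_{jj}(0)=0$, and Cauchy's estimate gives $|D_{jj}'(0)|\gtrsim1$.

We claim that $D_{ij}(0)\ne0$ for $i\ne j$. Consider first the limit $\varsigma=h=0$. There $\zeta_j^\pm$ is the vector $\sqrt{\mu/\nu}\,\zeta_j$ rotated by the angle $\pm\arctan(2b_0)$. If $|\zeta_i|\ne|\zeta_j|$, then $\im D_{ij}(0)\ne0$ by \eqref{eig}. Otherwise $D_{ij}(0)=2\mu\,\zeta_i^+\cdot(\zeta_j^--\zeta_i^-)$. This is nonzero, since $\zeta_j^-$ is a small nontrivial rotation of $\zeta_i^-$, and the angle between $\zeta_i^+$ and $\zeta_i^-$ is a fixed number in $(0,\pi)$.

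The parameter $\epsilon$ ranges over a compact interval. We can thus fix $\varsigma\ne0$, independently of $n$, so that $\Gamma(\varsigma)\ne0$ and $|D_{ij}(0)|\ge c$ for $i\ne j$ and all large $n$.

Let $D(s)=s^{-3}\prod_{i,j}D_{ij}(s)$. Give the letter $(j,-)$ the coefficient $\alpha=1$, and the letter $(j,+)$ the coefficient $\alpha=\alpha_jD(s)$. The functions $D$ and $D/D_{ij}$ are holomorphic and uniformly bounded in $\Omega$. At $s=0$ they all vanish, except for the $D/D_{jj}$, which are bounded away from $0$.

The solenoidal force of an exceptional word is $O(h^3)$ times the product of the two coefficients. So the exceptional amplitudes extend holomorphically to $\Omega$, with bounded size if the $\alpha_j$ are bounded. Since $\Gamma(\varsigma)\ne0$, we can choose $\alpha_j=O(1)$ so that, at $s=0$, the amplitudes of the words $(j,+)(j,-)$ and $(j,-)(j,+)$ add up to that of the $j$th shear letter. By Lemma \ref{major}, $\Sigma_n(s)$ is holomorphic in $\Omega$ and bounded by $C^n$.

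\smallskip\noindent\emph{The value at $s=0$.} The letters of index $1$ now have zero amplitude. By induction, so do all words of positive index. For a word of index $0$ and length at least $4$, only the splittings into words of index $0$ thus contribute to \eqref{rec}. By induction, such a word has zero amplitude unless it is a concatenation of pairs $(j,\pm)(j,\mp)$. For these concatenations, \eqref{reson} shows that \eqref{rec} is the recursion for the four shear letters. By multilinearity, $\Sigma_n(0)$ equals the sum $\Sigma_{n/2}$ of Lemma \ref{shear}.

Proposition \ref{two} now gives $s\in[1-\eta',1]$ with $|\Sigma_n(s)|\ge c^n$. For this $s$, we have $|\zeta_j^\pm(s)-e_1|\le\eta$.
\end{proof}

\subsection{Third step: from interaction coefficients to real solutions}
For $K>0$, let $\mathcal F_{K,\theta}$ be the set of $U_0\in\mathcal O$ whose solution satisfies
\begin{equation}\label{FK}
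\|u(t)\|^{\ge j_1}_{\dot B^{d/p-1}_{p,1}}\le Ke^{-\theta R\sqrt{t\log t}}\qquad\hbox{for all }t\ge2 .
\end{equation}

\begin{prop}\label{noball}
The set $\mathcal F_{K,\theta}$ contains no neighborhood of $0$ in $\mathcal X$.
\end{prop}
\begin{proof}
Suppose that it does. Let $\eta$ be small, with $5\eta\le\eta_0$ and $(1-5\eta)R_1>R$. Take $n$, $h$ and the letters, with vectors $\zeta_j$, from Proposition \ref{casc}. Define $T$ by
$$\kappa_*h^2T=2\gamma_*\log n .$$
Put $\mathsf a=h$ in the shear case and $\mathsf a=1$ in the plasma case. Below, $A$ denotes constants that depend on neither $n$ nor $\eta$.

\smallskip\noindent\emph{Wave packets.} Let $s,\delta\in\CC$ with $|s|,|\delta|<2$, and let $y$ belong to the unit ball of $\R^d$. Define the letter $(j,y)$, of the same index as the $j$th letter, by
$$\zeta=\re\zeta_j+s\im\zeta_j+\eta\delta y .$$
For a plasma letter we keep $\alpha$. For a shear letter we apply the symbol $\cP(\zeta)$ to $\mathsf v$. We then multiply the amplitude by a number $z_j$ of modulus $1$. Note that $|\zeta-e_1|\le5\eta$.

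For $k\le n$, let $U_k=(E_k,u_k)$ be obtained from $c_\bw e_\bw$, with $\bw=(j_1,y_1)\cdots(j_k,y_k)$, by summing over the labels and averaging over $y_1,\dots,y_k$. By \eqref{rec},
\begin{equation}\label{hier}
\partial_tU_k=LU_k+\sum_{m\ge2}\ \sum_{k_1+\dots+k_m=k}N_m(U_{k_1},\dots,U_{k_m}).
\end{equation}
For words of length $n$, \eqref{eig} gives $|\re\Lambda_\bw+\kappa_*nh^2|\le A\eta nh^2$. By Lemma \ref{major}, the number $u_n^1(T,0)$ is holomorphic in $(s,\delta)$ and bounded by $C^nn^{-(2\gamma_*-A\eta)n}$.

At $(s,\delta)=(i,0)$, this number is a polynomial in the $z_j$, with one coefficient for each content. By Proposition \ref{casc} and Cauchy's estimate, we can choose the $z_j$ so that its modulus is at least $c^nn^{-(2\gamma_*+A\eta)n}$. Apply Proposition \ref{two} in $s$ and then in $\delta$. The exponents $\vartheta$ are absolute constants here. We obtain real $s,\delta\in[\frac12,1]$ with
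\begin{equation}\label{low}
|u_n^1(T,0)|\ge c^nn^{-(2\gamma_*+A\eta)n}.
\end{equation}
Fix these values. The frequency $h\zeta$ of each letter is now real, and is distributed with a probability density bounded by $Ch^{-d}$. Convolution preserves this bound. Hence, by Lemma \ref{major},
\begin{equation}\label{Uk}
|\widehat U_k(t,\xi)|\le C^k\,\mathsf a\,h^{-d}\,\mathbf 1_{\{|\xi-khe_1|\le5\eta kh\}},\qquad t\ge0 .
\end{equation}
Consider the data
$$U_0^{z,z'}=\sum_{k=1}^n\Big(z^kU_k(0)+z'^k\,\overline{U_k(0)}\Big),$$
and the radii
$$\rho_1=h^{1+\eta}/\mathsf a,\qquad\rho_0=h^{2\gamma}\rho_1=h^{2\gamma_*+\eta}.$$
The data $U_0^{z,\bar z}$ are real and have spectrum in a fixed ball. For $|z|\le\rho_0$, \eqref{Uk} bounds their norm in $\mathcal X$ by $C\rho_0\mathsf ah^{-s_1-d/2}=Ch^\eta$. So they belong to $\mathcal F_{K,\theta}$ when $n$ is large.

\smallskip\noindent\emph{Holomorphic dependence on the data.} We solve \eqref{sys} on $[0,T]$ for all complex $|z|,|z'|\le\rho_1$. Let $\beta=1/(2hT)\approx h/\log n$ and $r(t)=h^{-1}-\beta t$. Let $\mathcal Y$ be the space $L^1_\xi\cap L^\infty_\xi$ with the norm $\|\cdot\|_{L^1}+h^d\|\cdot\|_{L^\infty}$, which is submultiplicative for convolution. Define
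$$|\!|\!|U|\!|\!|=\Big\|\sup_{t\le T}e^{r(t)|\xi|}|U|_\xi+\int_0^Te^{r(t)|\xi|}\big(\beta|\xi|\,|U|_\xi+|\xi|^2|\widehat u|\big)\,dt\Big\|_{\mathcal Y}.$$
By \eqref{unif}, the solution of $\partial_tU=LU+G$ satisfies
$$|\!|\!|U|\!|\!|\lesssim\Big\|e^{|\xi|/h}|U(0)|_\xi+\int_0^Te^{r(t)|\xi|}|G|_\xi\,dt\Big\|_{\mathcal Y}.$$
The norm $|\!|\!|U|\!|\!|$ controls the weighted suprema in time of $u,a,\nabla a$. With a loss of $\beta^{-1}$, it also controls the weighted time integrals of $a,\nabla a,\nabla^2a,\nabla u,\nabla^2u$.

In the term $au$, distribute the weight $\langle\xi\rangle^2$ over the two factors. Each monomial of $N_m$ then has one factor from the second list, and all its other factors from the first. The Duhamel operator associated with $N_m$ therefore has multilinear norm at most $\beta^{-1}C^m$.

By \eqref{Uk}, the data contribute $O(\rho_1\mathsf a)=O(h^{1+\eta})=o(\beta)$. Picard's iteration thus converges uniformly to a solution $U^{z,z'}$, holomorphic in $(z,z')$, with norm $O(h^{1+\eta})$. For $k\le n$, its coefficients of $z^kz'^0$ solve \eqref{hier} with the data $U_k(0)$, so they equal $U_k$.

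For $z'=\bar z$ the solution is real. Its Fourier transform is bounded and decays exponentially, so it belongs to the class of Theorem \ref{T1} on $[0,T]$. For $|z|\le\rho_0$ it is therefore the solution given by that theorem.

\smallskip\noindent\emph{Extraction of the coefficient.} Fix $\Theta\in C_c^\infty(\{|\xi|>R\})$ equal to $1$ for $(1-5\eta)R_1\le|\xi|\le2R_2$. Then $\Theta(D)U_n=U_n$. Set
$$f(\rho)=\frac1{2\pi}\int_0^{2\pi}e^{-in\phi}\,\big(\Theta(D)u^{\rho e^{i\phi},\,\rho e^{-i\phi}}\big)^1(T,0)\,d\phi .$$
This function is holomorphic and bounded by $1$ for $|\rho|<\rho_1$. Its coefficient of $\rho^n$ is $u_n^1(T,0)$. On the support of $\Theta$, the symbol of $\sum_{j\ge j_1}\ddj$ is positive and only finitely many blocks contribute. Hence \eqref{FK} gives
$$|f(\rho)|\le Ce^{-\theta R\sqrt{T\log T}}\qquad\hbox{for }-\rho_0\le\rho\le\rho_0 .$$

Truncate the Taylor series of $f$ at degree $Bn$, where $B\ge1$ is a fixed integer. The error on $[-\rho_0,\rho_0]$ is $O(h^{2\gamma Bn})$. By Bernstein's ellipse inequality, a polynomial of degree $l$ that is bounded by $1$ on $[-1,1]$ is bounded by $(1+\sqrt2)^l$ on the unit circle. Its coefficients are thus at most $3^l$. With \eqref{low} and $h\approx1/n$, we obtain
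$$c^nn^{-(4\gamma_*+A\eta)n}\le\rho_0^n\,|u_n^1(T,0)|\le C\,3^{Bn}\big(e^{-\theta R\sqrt{T\log T}}+h^{2\gamma Bn}\big).$$
On the other hand, the definition of $T$ gives
$$\theta_*\sqrt{T\log T}=(4\gamma_*+o(1))\,\frac{\log n}h\ge(4\gamma_*+o(1))\,\frac{n\log n}{R_2}.$$
Take $B$ large, take logarithms, divide by $n\log n$ and let $n\to\infty$. We find
$$4\gamma_*\,\frac{\theta R}{\theta_*R_2}\le4\gamma_*+A\eta .$$
For small $\eta$, this contradicts \eqref{R12}.
\end{proof}

\subsection{The proof of Theorem \ref{T3}}
We first check a closure property: if $U_0^{(n)}\in\mathcal F_{K,\theta}$ converge in the sense of distributions to $U_0\in\mathcal O$, then $U_0\in\mathcal F_{K,\theta}$.

The solutions $U^{(n)}$ satisfy \eqref{energy} uniformly. By interpolation, $u^{(n)}$ is bounded in $L^q(\dot B^{d/p-1+2/q}_{p,1})$ for every $q\in[1,\infty]$. Since $p<2d$, the product laws and \eqref{sys} bound $\partial_tU^{(n)}$ in $L^q_{loc}(H^{-l}_{loc})$ for some $q>1$ and some $l$. By Ascoli's theorem, a subsequence converges in $C([0,T];H^{-l-1}_{loc})$ for every $T$.

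Interpolating with the uniform bounds, we may assume that $a^{(n)}$ converges boundedly almost everywhere and that $u^{(n)}$ converges strongly in $L^2_{loc}$. We may also assume that $\nabla u^{(n)}$ and $E^{(n)}$ converge weakly in $L^q_{loc}$ for some $q>1$. This suffices to pass to the limit in \eqref{NSP}. By Fatou's lemma, the left-hand side of \eqref{energy} is finite for the limit. Each dyadic block of the limit is continuous in time, so the $\tL^\infty$ bounds give continuity for the norm $X$. By uniqueness, the limit is the solution with data $U_0$. Fatou's lemma now gives \eqref{FK}.

In particular, $\mathcal F_{K,\theta}$ is closed in $\mathcal O$. Suppose that it contains a ball with center $U_*$ and radius $\delta$, where $\delta$ is so small that the ball $\{\|U_0\|_{\mathcal X}<\delta\}$ lies in $\mathcal O$. By translation invariance, $\mathcal F_{K,\theta}$ contains $U_*(\cdot+x)+U_0$ for every $x\in\R^d$ and every $\|U_0\|_{\mathcal X}<\delta$. As $|x|\to\infty$, $U_*(\cdot+x)$ tends to $0$ in the sense of distributions. By the closure property, every such $U_0$ belongs to $\mathcal F_{K,\theta}$. This contradicts Proposition \ref{noball}.

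Hence each $\mathcal F_{K,\theta}$ is nowhere dense. Take their union over integers $K\geq1$ and rational $\theta>\theta_*$. By Baire's theorem, its complement is a dense $G_\delta$ subset of $\mathcal O$. On this set, the upper limit in Theorem \ref{T3} is at least $-\theta_*R$. By Theorem \ref{T2} (ii), it is at most $-\theta_*R$. \qed

\end{document}
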